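\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\yy}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Covering lattice points by subspaces in high dimension]{Covering lattice points by subspaces:\\ polynomial dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
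Let $g$ be the least number of proper subspaces covering the lattice points of an origin-symmetric convex body in $\R^n$ whose last successive minimum satisfies $\la_n\le1$. B\'ar\'any, Harcos, Pach and Tardos placed $g$ between $c(1-\la_n)M/n^3$ and $c'2^nn^2(\log n)M$, where $M$ is an explicit function of the successive minima. We replace $2^n$ by $n$ in the upper bound. We remove $n^3$ from the lower bound, which makes its dependence on $n$ optimal. We also show that $g\le nM$ up to logarithmic factors in $n$ and $M$, although $g/M$ can be as large as $n^{2-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The work of B\'ar\'any, Harcos, Pach and Tardos \cite{BHPT} on a problem of Hal\'asz suggests the following question. \emph{In high dimension, how accurately do the successive minima of a convex body determine the number of subspaces needed to cover its lattice points?} Their estimates leave a gap exponential in the dimension. We show that the true gap is polynomial.

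Let $n\ge2$, and let $\CC\subset\R^n$ be a compact convex body with $\CC=-\CC$ and with successive minima $\la_1\le\dots\le\la_n$. We write $g(\CC)$ for the size of a smallest family of proper linear subspaces whose union contains $\CC\cap\Z^n$. We write $h(\CC)$ for the size of a largest subset of $\CC\cap\Z^n$ in which any $n$ points are linearly independent. Put
$$M=M(\CC)=\min_{0<m<n}(\la_m\cdots\la_n)^{-\frac1{n-m}}.$$
The Euclidean unit ball is $\BB^n$. The letters $c,c'$ stand for positive absolute constants, not necessarily the same at each occurrence. Theorems 1 and 2 of \cite{BHPT} say that, for $\la_n\le1$,
\begin{equation}\label{old}
h(\CC)\ge\frac{1-\la_n}{16n^2}M,\qquad g(\CC)\le c\,2^nn^2(\log n)M.
\end{equation}
Since $h\le(n-1)g$, the first inequality gives $g(\CC)\ge(1-\la_n)M/(16n^3)$. We improve both bounds on $g$.

\begin{theorem}\label{upper}
If $\la_n\le1$, then
$$g(\CC)\le c\,n\log n\cdot\min\{n^2,\log^4(nM)\}\cdot M\qquad\text{and}\qquad h(\CC)\le c\,n^2M.$$
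\end{theorem}

\begin{theorem}\label{lower}
If $\la_n\le1$, then $g(\CC)\ge10^{-8}(1-\la_n)M$.
\end{theorem}

\begin{remark}
The constant in Theorem \ref{lower} cannot be replaced by an unbounded function of $n$. Indeed, the box $[-r^2,r^2]^{n-2}\times[-r,r]^2$ with $r\ge2$ has $M=r^2$ and $g\le(2r+1)^2$.
\end{remark}

\begin{remark}\label{selfdual}
For large $n$, there are ellipsoids with $g\ge cnM$ and with $M$ of any prescribed order of magnitude between $1$ and $2^n$ (see the end of Section 3). So the bound on $g$ in Theorem \ref{upper} is optimal up to a factor $n^{o(1)}$ in the range $\log M=n^{o(1)}$.
\end{remark}

One might now hope that $g\le cnM$ always holds. Our third theorem disproves this. It shows that the factor $n^2$ in the upper bound \eqref{old} is needed, apart from logarithms.

\begin{theorem}\label{example}
For every sufficiently large $n$ there is an origin-symmetric convex body $\KK\subset\R^n$ such that, for all $r\ge r_0(n)$,
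$$g(r\KK)\ge\frac{c\,n^2}{(\log n)^{3/2}}\,M(r\KK).$$
For the same $n$ and $r$, the ball satisfies
$$\frac{c\,n}{\log n}\,r^{n/(n-1)}\le g(r\BB^n)\le c'n^2(\log n)\,r^{n/(n-1)}.$$
\end{theorem}

When $\la_n=1$, the successive minima do not determine even the order of magnitude of $g$ and $h$ \cite[Remark 1]{BHPT}. Nevertheless, the two quantities always determine each other up to a polynomial factor.

\begin{corollary}
Every origin-symmetric convex body $\CC\subset\R^n$ satisfies
$$h(\CC)/(n-1)\le g(\CC)\le c\,n^5(\log n)\,h(\CC).$$
\end{corollary}

\begin{remark}
All our quantities are invariant under linear maps applied to both the body and the lattice. We therefore work with an arbitrary lattice $\La$ in place of $\Z^n$. Its dual is denoted by $\Ga$, and scalar products are written $xy$. The covering subspaces may always be taken to be hyperplanes $y^\perp$ with $y\in\Ga$ primitive.
\end{remark}

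Theorem \ref{upper} and the Corollary are proved in Section 2. Gaussian weights on $\Ga$ give a fractional covering. To round it, we show that the relevant lattices $\Ga\cap x^\perp$ have only $\exp(cn^2\log n)$ approximate shapes, however many points $x$ there are. In Section 3 we prove Theorem \ref{lower} by combining reduction modulo a prime, as in \cite{BHPT}, with Poisson summation. Section 4 proves Theorem \ref{example}. It adapts Schmidt's sieve for random lattices \cite{Sch} (see also \cite{Kl2}) to arbitrary sets of integer normals, and applies it to a body of the type constructed by Klartag and Koldobsky \cite{KK}.

\medskip

Balko, Cibulka and Valtr \cite{BCV} and Sudakov and Tomon \cite{ST} studied coverings by subspaces of higher codimension, with $n$ fixed. For the cube $[-r,r]^n$, Konyagin and Sudakov \cite{KS} determined $h$ up to a factor $O(n^{3/2})$, and they proved $g\ge r^{n/(n-1)}/(2n-2)$ for integers $r\ge n$. The closest predecessor of our upper bound is Regev's note \cite{R}, where a single hyperplane containing many lattice points of $\CC$ is found. The use of Gaussian weights together with John's ellipsoid, and inequality \eqref{regev} below, are taken from there. Greedy rounding of these weights costs a factor $\log|\CC\cap\Z^n|$, which is unbounded for fixed $n$. We know of no earlier estimate $g\le f(n)M$ with $f$ subexponential. For the different problem of covering by affine hyperplanes, see Bezdek and Litvak \cite{BL}.

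\section{Proof of Theorem \ref{upper}}

For $s>0$ let $\Theta_s(y)=\exp(-\pi|y|^2/s^2)$ and $\Theta_s(Y)=\sum_{y\in Y}\Theta_s(y)$. We use two inequalities from Banaszczyk \cite{B1}. If $L$ is a lattice of rank at most $n$ and $u$ lies in its span, then
\begin{equation}\label{ban}
\Theta_s(L+u)\le\Theta_s(L),\qquad \Theta_s(L\setminus s\sqrt n\,\BB^n)\le\tfrac14\Theta_s(L).
\end{equation}

\begin{lemma}\label{round}
If $\Theta_s(\Ga)\ge8(1+s)$, then, with respect to $\La$,
$$g(\BB^n)\le c(1+s)n^2\log n,\qquad h(\BB^n)\le2n(1+s).$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{round}]
Since $\Theta_s(\Ga)\to1$ as $s\to0$, we may decrease $s$ and assume that $\Theta_s(\Ga)=8(1+s)$. Let $0\ne x\in\BB^n\cap\La$. For $k\in\Z$, the layer $\{y\in\Ga:xy=k\}$ is either empty or a translate of $\Ga\cap x^\perp$ lying in a hyperplane at distance at least $|k|$ from $0$. By \eqref{ban},
\begin{equation}\label{regev}
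\Theta_s(\Ga)\le\Theta_s(\Ga\cap x^\perp)\sum_{k\in\Z}e^{-\pi k^2/s^2}\le(1+s)\,\Theta_s(\Ga\cap x^\perp).
\end{equation}
Write $\Theta=\Theta_1$, $\Ga'=\Ga/s$ and $L_x=\Ga'\cap x^\perp$. Then $\Theta(L_x)\ge8$ for all $x\in\BB^n\cap\La$. A nonzero vector is orthogonal to at most $n-1$ points of a set counted by $h$. Summing $\Theta(L_x\setminus\{0\})$ over such a set gives $7h(\BB^n)\le(n-1)\Theta(\Ga')$, and the bound on $h$ follows.

To construct a covering, we first take $y^\perp$ for all nonzero $y\in\Ga'$ with $|y|\le1$. These are at most $e^\pi\Theta(\Ga')$ hyperplanes. For each point $x$ still uncovered, $L_x$ has minimum distance greater than $1$. By \eqref{ban}, the set $T_x=(L_x\cap\sqrt n\,\BB^n)\setminus\{0\}$ satisfies $\Theta(T_x)\ge5$.

We divide the uncovered points into at most $n^{9n^2}$ classes with the following property: \emph{if $x$ and $x'$ are in the same class, then every point of $T_x$ is within distance $n^{-2}$ of a nonzero point of $L_{x'}$.}

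Let $j$ be the dimension of the span of $T_x$. Choose $b_1,\dots,b_j\in T_x$ spanning a parallelotope of maximal $j$-volume. By Cramer's rule, every $y\in T_x$ has the form $\sum t_ib_i$ with $|t_i|\le1$. Consider the lattice
$$D_x=\Bigl\{t\in\R^j:\sum t_ib_i\in L_x\Bigr\}\supseteq\Z^j.$$
A lattice of rank $j$ and minimum distance greater than $1$ has determinant at least $\vol(\frac12\BB^j)\ge j^{-j/2}$. Hence $[D_x:\Z^j]\le n^{j/2}j^{j/2}\le n^n$, and the dual of $D_x$ is a sublattice of $\Z^j$ of index at most $n^n$. Its Hermite normal form has at most $n^{n^2}$ possible diagonals, each with at most $n^{n^2}$ completions.

Now tile $\R^n$ by congruent cubes of diameter $n^{-3}$. At most $n^{6n}$ of them meet $\sqrt n\,\BB^n$. The class of $x$ is determined by $j$, by $D_x$, and by the cubes containing $b_1,\dots,b_j$. There are at most $n\cdot n^{2n^2}\cdot n^{6n^2}\le n^{9n^2}$ classes. The map $\sum t_ib_i\mapsto\sum t_ib_i'$ shows that they have the required property.

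Next, take a Poisson process of \emph{centres} in the ball of radius $\sqrt n+1/n$, with intensity $U\Theta(z)/\vol(\BB^n/n)$ at $z$. Select all nonzero $y\in\Ga'$ within distance $n^{-1}+n^{-2}$ of a centre. If $z$ is in this ball and $|y-z|\le2/n$, then $\bigl||y|^2-|z|^2\bigr|\le5$. So the expected number of selected vectors is at most
$$e^{5\pi}(1+1/n)^n\,U\,\Theta(\Ga')\le cU(1+s).$$
Fix a representative $x$ of each class. The balls $y+\BB^n/n$, $y\in T_x$, are disjoint. The probability that none of them contains a centre is therefore at most $\exp(-5e^{-5\pi}U)$. For a suitable $U\le cn^2\log n$, this is less than $\frac14n^{-9n^2}$. By Markov's inequality, there is an outcome in which at most $cU(1+s)$ vectors are selected and, for every representative $x$, some centre is within distance $1/n$ of $T_x$. In this outcome $L_{x'}$ contains a selected vector for every uncovered $x'$. The hyperplanes orthogonal to the selected vectors complete the covering.
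\end{proof}

For $\La=\Z^n/r$ with $r\ge1$, Poisson summation gives $\Theta_s(\Ga)\ge(s/r)^n$. So Lemma \ref{round} applies with $s=16r^{n/(n-1)}$. For the integer lattice we obtain
\begin{equation}\label{ball}
g(r\BB^n)\le c\,n^2(\log n)\,r^{n/(n-1)}\qquad(n\ge2,\ r\ge1).
\end{equation}

We return to a general body with $\la_n\le1$. Let $\|\cdot\|$ be the norm with unit ball $\CC$, and fix independent $v_1,\dots,v_n\in\La$ with $\|v_i\|=\la_i$. By definition, $M\ge1$ and
\begin{equation}\label{prod}
\prod_{i=m}^n(M\la_i)\le M\qquad(0<m<n).
\end{equation}
For the rest of this section, $m$ is an index for which equality holds, and $k=n-m+1\ge2$. Then
\begin{equation}\label{lam}
\la_m\ge1/M.
\end{equation}
For $m<n-1$ this follows by comparison with \eqref{prod} for $m+1$. For $m=n-1$ we have $M\la_m=1/\la_n\ge1$.

\begin{lemma}\label{mass}
If $\CC\subseteq\BB^n\subseteq\sqrt n\,\CC$ and $s=2^{10}nM$, then $\Theta_s(\Ga)\ge16s$.
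\end{lemma}

\begin{proof}[Proof of Lemma \ref{mass}]
Let $d(Y)$ denote the density of $Y+\La$. We first recall the volume argument behind Minkowski's second theorem. Let $E_i$ be the span of $v_1,\dots,v_i$. It contains all lattice vectors of norm less than $\la_{i+1}$. Hence, for a convex set $Y$ in the interior of $\frac12\la_{i+1}\CC$,
\begin{equation}\label{fibre}
d(Y)\det\La=\int_{E_i^\perp}\vol_i\bigl((Y\cap(E_i+z))\bmod(\La\cap E_i)\bigr)\,dz.
\end{equation}
A dilate of a convex set by a factor at least $1$ contains a translate of that set. So \eqref{fibre} gives $d(t\CC)\le(t/t')^{n-i}d(t'\CC)$ for $t\le t'\le\la_{i+1}/2$. We apply this for $i=m-1,\dots,n-1$, starting from $t=2^{-9}/M<\la_m/2$, and find
$$d(t\CC)\le\prod_{i=m}^n\frac{2t}{\la_i}=\frac{2^{-8k}}M.$$

Write $x=x'+x''$ with $x'\in E_{m-1}$ and $x''\in E_{m-1}^\perp$, and put
$$Y=\{x:|x'|\le\sqrt n/s,\ |x''|\le\sqrt k/s\}.$$
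Stretching $x''$ by the factor $\sqrt{n/k}$ turns $Y$ into a subset of $(2n/s)\CC=t\CC$. By \eqref{fibre}, it multiplies $d(Y)$ by $(n/k)^{k/2}\ge n/k$. Thus
$$d(Y)\le\frac{k\,2^{-8k}}{nM}\le\frac{2^{-15}}{nM}.$$
On the other hand, the probability density $s^n\Theta_{1/s}$ has variance $1/(2\pi s^2)$ in each coordinate. By Markov's inequality it gives $Y$ mass at least $1-1/\pi$. By \eqref{ban} and Poisson summation,
$$\tfrac12\le\int_Ys^n\Theta_{1/s}(x)\,dx\le d(Y)\det\La\cdot s^n\Theta_{1/s}(\La)=d(Y)\,\Theta_s(\Ga).$$
Therefore $\Theta_s(\Ga)\ge2^{14}nM=16s$.
\end{proof}

By John's theorem, the hypothesis of Lemma \ref{mass} holds after a linear transformation. The two lemmas give $h(\CC)\le cn^2M$ and
\begin{equation}\label{cubic}
g(\CC)\le c\,n^3(\log n)M.
\end{equation}

It remains to prove $g(\CC)\le c\ell^4n(\log n)M$, where $\ell=\lceil\log(nM)\rceil+1$. In view of \eqref{cubic}, we may assume $\ell<n$. We use Banaszczyk's transference theorem \cite{B2}: in a normed space of dimension at most $n$, the covering radius of a lattice times the least dual norm of a nonzero dual vector is at most $c_0n\log n$, with $c_0$ absolute. Put $R=4c_0n(\log n)M$.

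We construct independent $w_1,w_2,\ldots\in\Ga$. Suppose that $w_1,\dots,w_j$ have been chosen, $0\le j<\ell$, and let $E$ be their common kernel. If no nonzero linear functional on $E$ is integral on $\La\cap E$ and bounded by $R$ on $\CC\cap E$, we stop. Otherwise we extend such a functional in two ways: to $u_{j+1}$, bounded by $R$ on $\CC$, by the Hahn--Banach theorem; and to $w_{j+1}\in\Ga$. Subtracting integer multiples of $w_j,\dots,w_1$ in this order, we arrange that $w_{j+1}=u_{j+1}+\sum_{i\le j}t_iu_i$ with $|t_i|\le1/2$. Then $w_{j+1}$ is bounded by $\ell R$ on $\CC$.

Suppose that $\ell$ vectors are obtained. The surjective map $x\mapsto(w_1x,\dots,w_\ell x)$ sends $\CC\cap\La$ into $\ell^{3/2}R\,\BB^\ell\cap\Z^\ell$. By the choice of $\ell$, we have $(\ell^{3/2}R)^{1/(\ell-1)}\le c$. Pulling back the covering \eqref{ball}, we get $g(\CC)\le c\ell^{7/2}(\log\ell)R$, which suffices.

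Suppose instead that we stop at some $j<\ell$. Then $\La\cap E$ has covering radius at most $1/(4M)$. The last successive minimum is at most twice the covering radius, so $\La\cap E$ contains $n-j$ independent vectors of norm at most $1/(2M)$. By \eqref{lam}, $j\ge k$. Let $\pi$ be the quotient map modulo $E$, and let $\la_1',\dots,\la_j'\le1$ be the successive minima of $\pi\CC$ with respect to $\pi\La$. Each point of $\pi\La$ has a preimage in $\La$ whose norm is larger by at most $1/(4M)$. Consequently
$$\la_{n-j+i}\le\max\{1/(2M),\ \la_i'+1/(4M)\}.$$
By \eqref{lam}, this gives $\la_i'\ge\frac34\la_{n-j+i}$ for the last $k$ indices $i$, and so $M(\pi\CC)\le2M$. Now \eqref{cubic} in dimension $j$ yields $g(\CC)\le g(\pi\CC)\le c\ell^3(\log\ell)M$. Theorem \ref{upper} is proved.

\begin{proof}[Proof of Corollary]
Only the upper bound needs proof. If $\la_n>1$, then $g=1$. If $\la_n\le3/4$, we combine \eqref{old} and \eqref{cubic}. Let $3/4<\la_n\le1$, so that $h\ge n$. If $\la_{n-1}\ge1/(2n)$, then $M\le3n$ and \eqref{cubic} suffices.

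In the remaining case, $\La\cap E_{n-1}$ has covering radius at most $1/4$. Choose coordinates with $\La=\Z^n$ and $E_{n-1}=\{x_1=0\}$. No point of $\CC$ has $x_1\ge2$. Otherwise some point with $x_1=1$ would have norm at most $1/2$, and some lattice point with $x_1=1$ would have norm at most $3/4<\la_n$. So all lattice points of $\CC$ outside $E_{n-1}$ lie in $\pm P$, where $P=\CC\cap\{x_1=1\}$. If $\dim P<n-1$, then $g\le2$. Otherwise $g\le w+2$, where $w$ is the lattice width of $P$ in $\{x_1=1\}$.

By the flatness theorem \cite{KL}, a convex body in $\R^{n-1}$ of lattice width greater than $cn^2$ contains an integer point. So, for each prime $p<w/(cn^2)$, the body $P$ contains integer points congruent to $(1,i,\dots,i^{n-1})$ modulo $p$, for all $0\le i<p$. As in \cite{BHPT}, any $n$ of these are independent. Bertrand's postulate now gives $w\le c'n^2h$.
\end{proof}

\section{Proof of Theorem \ref{lower}}

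We need a short lattice vector outside a given cone.

\begin{lemma}\label{cone}
Let $L\subset\R^k$ be a lattice whose nonzero dual vectors all have length at least $w>0$. Let $P$ be a nonzero real homogeneous polynomial of degree $D$. Then some $x\in L$ satisfies $P(x)\ne0$ and $|x|\le(2D+k+4)/w$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cone}]
Choose $b\in\{2,3\}$ so that $2D+k+1+b$ is an even number $2q$. Put $a=3w/q$ and
$$F(x)=P(x)^2\left(\frac{\sin a|x|}{a|x|}\right)^{2q}.$$
Both $F$ and $|x|^2F$ are $O(|x|^{-k-1})$ at infinity, and they extend to entire functions of exponential type $6w<2\pi w$. By the Paley--Wiener theorem, their Fourier transforms vanish at all nonzero dual vectors. Poisson summation and polar coordinates give
$$a^2\,\frac{\sum_{x\in L}|x|^2F(x)}{\sum_{x\in L}F(x)}=a^2\,\frac{\int|x|^2F}{\int F}=\frac{\int_0^\infty u^{-b}\sin^{2q}u\,du}{\int_0^\infty u^{-b-2}\sin^{2q}u\,du}.$$
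For $0\le u\le\pi$ and $j\ge0$ we have $u+j\pi\ge(j+1)u$. So the last numerator is at most $\zeta(2)\int_0^\pi u^{-b}\sin^{2q}u\,du$, and the ratio is at most $\zeta(2)\pi^2<17$. Hence some $x\in L$ with $F(x)>0$ has $|x|\le\sqrt{17}/a\le2q/w$.
\end{proof}

Put $\eta=10^{-5}$, $\epsilon=400\eta^2$ and $B=10/\eta$.

\begin{lemma}\label{avoid}
Let $k\ge2$, let $a_1,\dots,a_k\ge B$, and suppose that $a_1\cdots a_k\le M$. For any set $S$ of at most $\epsilon M$ primitive vectors in $\Z^k$, there is an $x\in\Z^k$ with $\sum a_i|x_i|\le M/2$ that is orthogonal to no element of $S$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{avoid}]
As $M\ge B^k$, there is a prime $p$ with $\epsilon M/k\le p\le2\epsilon M/k$. Let $Z$ be the set of nonzero $y\in\Z^k$ with $\sum y_i^2/a_i^2\le\eta^2k$. The unit cubes centred at these points lie in the ellipsoid $\sum y_i^2/a_i^2\le4\eta^2k$. Since $\vol(\BB^k)\le(2\pi e/k)^{k/2}$, we get $|Z|\le(9\eta)^kM$. Moreover, each $y\in Z$ satisfies
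$$|y_i|\le\eta\sqrt k\,a_i\le\eta\sqrt k\,M/B^{k-1}<\epsilon M/k\le p.$$
Thus no vector of $Z\cup S$ vanishes modulo $p$.

Choose $v\in\Z^k$ uniformly at random modulo $p$. The probability that $p\mid vy$ for some $y\in Z$ is at most $k(9\eta)^k/\epsilon\le162\eta^2/\epsilon<1/2$. The set $S'=\{y\in S:p\mid vy\}$ has expected size at most $k$. We can therefore fix $v$ such that $|S'|\le2k$ and $p\nmid vy$ for all $y\in Z$.

The dual of $L=\Z v+p\Z^k$ is $\{y/p:y\in\Z^k,\ p\mid vy\}$. Apply Lemma \ref{cone} to $L$, with the Euclidean norm $(\sum a_i^2x_i^2)^{1/2}$, with $w=\eta\sqrt k/p$, and with
$$P(x)=x_1\cdots x_k\prod_{y\in S'}xy.$$
By the Cauchy--Schwarz inequality, we obtain $x\in L$ with $P(x)\ne0$ and
$$\sum a_i|x_i|\le\sqrt k\,(7k+4)/w\le9kp/\eta\le M/2.$$
We have $x\notin p\Z^k$, since otherwise the left side would be at least $Bkp>9kp/\eta$. So $x$ is congruent modulo $p$ to $jv$, where $p\nmid j$. It follows that $xy\ne0$ for $y\in S\setminus S'$ as well.
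\end{proof}

To prove the theorem, consider $N\le10^{-8}(1-\la_n)M$ rational hyperplanes. We use coordinates with respect to $v_1,\dots,v_n$, and describe the hyperplanes by primitive integer normals. It is enough to find an uncovered $x\in\Z^n$ with $\sum\la_i|x_i|\le1$.

Let $k$ be the number of indices with $M\la_i\ge B$. Write $x=(x',x'')$, where $x''$ consists of the last $k$ coordinates. We first choose $x''$ so as to avoid all hyperplanes with normals of the form $(0,y'')$. If $k\ge2$, we use Lemma \ref{avoid} with the numbers $M\la_i$, as \eqref{prod} allows. Then $x''$ contributes at most $1/2$ to $\sum\la_i|x_i|$. If $k=1$, we take $x_n=1$, which contributes $\la_n$. If $k=0$, there is nothing to choose.

With $x''$ fixed, the product of the $N$ linear forms is a nonzero polynomial in $x'$ of degree at most $N$. If $\prod x_i^{d_i}$ is one of its monomials of highest degree, then it does not vanish identically on $\prod\{0,\dots,d_i\}$, by the Combinatorial Nullstellensatz \cite{A}. So we can choose $x'$ to make $x$ uncovered, with a further contribution of at most $NB/M\le(1-\la_n)/100$. The total is at most $1$ in every case, and Theorem \ref{lower} follows.

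\medskip

Lemma \ref{cone} also justifies Remark \ref{selfdual}. By the Conway--Thompson theorem \cite[Chapter II]{MH}, there is a self-dual lattice in $\R^n$ with minimum distance at least $c\sqrt n$. The first minimum of a Euclidean lattice times the last minimum of its dual is at most $n$ \cite{B1}. So all successive minima of this lattice have order $\sqrt n$. Take $\CC=t\sqrt n\,\BB^n$, where $c'\le t\le2^n$ and $c'$ is large. Then $M$ has order $t$, while Lemma \ref{cone} gives $2g(\CC)+n+4\ge ctn$.

\section{Proof of Theorem \ref{example}}

The upper bound is \eqref{ball}. Both lower bounds come from the following statement.

\begin{proposition}
Let $n$ be sufficiently large and $\det\La=1$. Let $\xi$ be the sum of a uniformly chosen one of the points $z_1,\dots,z_N\in\R^n$ and an independent standard Gaussian vector. Suppose that, for every unit vector $\theta$, the density of $\xi\theta$ at $0$ is at most $\beta$, where $1/n\le\beta\le1$. If the symmetric convex body $\KK$ contains all the balls $z_i+2\sqrt n\,\BB^n$, then for all sufficiently large $r$,
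$$g(r\KK)\ge\frac{c\,n^{3/2}}{\beta\log n}\,r^{n/(n-1)}.$$
\end{proposition}

For the ball, take $\La=\Z^n$, $N=1$, $z_1=0$, $\beta=1$ and $\KK=2\sqrt n\,\BB^n$.

For the first assertion of the theorem, take $N=n^3$ independent uniform unit vectors $\theta_i$. Slabs have VC dimension at most $cn$. So, by the Vapnik--Chervonenkis inequality, we can fix these vectors in such a way that, for all unit $\theta$ and all $t>0$, the proportion of indices with $|\theta_i\theta|\le t$ is at most $c(t\sqrt n+1/\sqrt n)$. Put $z_i=n\theta_i/\sqrt{\log n}$. The density of $\xi\theta$ at $0$ is
$$\frac1{\sqrt{2\pi}}\int_0^\infty\frac{|\{i:|z_i\theta|\le t\}|}N\,te^{-t^2/2}\,dt\le c\sqrt{\frac{\log n}n},$$
and we take the right side as $\beta$. Let $\KK=\operatorname{conv}\{\pm z_i\}+2\sqrt n\,\BB^n$. This body has mean width at most $c\sqrt n$, so $\vol\KK\le c^n$ by Urysohn's inequality. The Minkowski--Hlawka theorem provides a lattice of determinant $1$ for which $\la_1(\KK)\ge c$. For this lattice $M(r\KK)\le c'r^{n/(n-1)}$, and the Proposition gives the desired bound.

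\medskip

We turn to the proof of the Proposition. The symbols $O$ and $o$ will refer to $r\to\infty$, and may depend on $n$, $\La$ and $\KK$. Let $\kappa>0$ be a small absolute constant, and put
$$V=\frac{\kappa n}{\log n},\qquad A=\frac{V\sqrt n}\beta\le n^3,\qquad \rho=r^{1/(n-1)},\qquad T=e^n.$$
Note that $r\rho=\rho^n$. Fix an odd integer $J$ with $400V\le J\le402V$. Suppose, for a contradiction, that along a sequence $r\to\infty$ the set $r\KK\cap\La$ is covered by hyperplanes $y^\perp$, $y\in S$. Here $S=S(r)\subset\Ga$ consists of at most $A\rho^n$ primitive, pairwise non-parallel vectors.

Let $\varphi$ be the density of $\xi$. Let $X\in\La$ be random, with $\PP(X=x)$ proportional to $\varphi(x/r)$. For a linearly independent tuple $\yy=(y_1,\dots,y_j)$ in $\Ga$, put
$$\Delta(\yy)=\det(\Ga\cap\operatorname{span}\yy)=\det(\La\cap\yy^\perp),\qquad\omega(\yy)=\rho^j/\Delta(\yy).$$
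If $\Delta(\yy)=o(r)$, then $\La\cap\yy^\perp$ has a basis of vectors of length $o(r)$, by Minkowski's second theorem. Comparing Riemann sums with integrals, we then have, uniformly,
\begin{equation}\label{riemann}
\PP(X\perp\yy)=\rho^{-nj}\omega(\yy)\Bigl(\int_{\yy^\perp}\varphi+o(1)\Bigr).
\end{equation}
The integral is at most $1$, and at most $\beta$ if $j=1$. In particular, \eqref{riemann} applies to tuples of at most $n-2$ vectors of length $O(\rho)$.

By \eqref{riemann}, the hyperplanes with $T\rho<|y|\le\sqrt r$ contain $X$ with total probability at most $A/T+o(1)$. If $|y|>\sqrt r$, then $r\KK\cap y^\perp$ has $O(r^{n-1}/|y|+r^{n-2})$ lattice points, and so it contains $X$ with probability $O(r^{-3/2})=o(\rho^{-n})$. Gaussian concentration gives $\PP(X\notin r\KK)\le e^{-n/2}+o(1)$. We now \emph{delete from $S$ all vectors longer than $T\rho$}, and write $S_x=S\cap x^\perp$. We have shown that
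\begin{equation}\label{covered}
\limsup\PP(S_X=\emptyset)\le2e^{-n/2}.
\end{equation}

Call $y\in S$ \emph{short} if $|y|\le n^4\rho$, and \emph{long} otherwise. Let $N_{a,b}(x)$ be the number of ordered independent tuples in $S_x$ consisting of $a$ short vectors followed by $b$ long ones. Call an independent tuple $(y_1,\dots,y_j)$ in $S$ \emph{bad} if $j\le J$, the vectors $y_2,\dots,y_j$ are short, and its span contains a further short vector $y_0\in S$. Let $N_{\rm bad}(x)$ count the bad tuples in $S_x$.

Let $u$ be a Haar-distributed element of $\widehat\La=\varprojlim\La/Q\La$, independent of $\xi$. A \emph{test function} is a function $\chi:\R^n\times\widehat\La\to[0,1]$ that is Lipschitz in the first variable and depends on the second only modulo some integer $Q_0$.

\begin{claim}\label{cox}
After passing to a subsequence of the values of $r$, there are nonnegative functions $W,W'\in L^{2J}$ of $(\xi,u)$ such that, for all test functions $\chi$ and all $a+b\le2J$,
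$$\E\,\chi(X/r,X)N_{a,b}(X)\longrightarrow\E\,\chi(\xi,u)\,W^a(W')^b.$$
\end{claim}

\begin{claim}\label{bad}
If $\kappa$ is small enough, then $\limsup\E N_{\rm bad}(X)\le e^{-n/20}$.
\end{claim}

Let us first derive the contradiction from these claims. Consider the independent subsets $I\subseteq S_x$ that have at most $J$ elements, at most one of them long. Let $\sigma(x)$ be the sum of $(-1)^{|I|}$ over these subsets. Then
\begin{equation}\label{sieve}
\sigma(x)\le\one[S_x=\emptyset]+N_{\rm bad}(x).
\end{equation}
Indeed, if $S_x$ contains no short vector, then $\sigma(x)=1-|S_x|$. If it contains a short vector $y_0$, cancel each $I\not\ni y_0$ against $I\cup\{y_0\}$ whenever the latter occurs in the sum. Every remaining $I$ either has the odd size $J$ or can be ordered to form a bad tuple.

Put $p_j(t)=\sum_{a=0}^j(-t)^a/a!$. We multiply \eqref{sieve} by a test function and take expectations. The claims give
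\begin{equation}\label{main}
\liminf\PP(S_X=\emptyset)\ge\E\,\chi\cdot\bigl(p_J(W)-W'p_{J-1}(W)\bigr)-e^{-n/20}.
\end{equation}
By approximation and dominated convergence, this also holds when $\chi$ is the indicator of any event. Next, apply \eqref{riemann} with $j=1$, treating vectors shorter than $\sqrt n\rho/10$ separately. We find
$$\E W\le\frac{10A\beta}{\sqrt n}+\int_{|y|\le\sqrt n/10}\frac{dy}{|y|}\le11V,\qquad\E W'\le\frac A{n^4}\le\frac1n.$$
So the event $\{W\le44V,\ W'\le1/4\}$ has probability at least $1/2$. On this event, $p_J(W)$ and $p_{J-1}(W)$ differ from $e^{-W}$ by at most $W^J/J!\le e^{-J}$. With its indicator as $\chi$, the right side of \eqref{main} is at least $\frac14e^{-44V}-e^{-n/20}$. Since $V=\kappa n/\log n$, this contradicts \eqref{covered} for large $n$.

Both claims rest on a second moment estimate.

\begin{lemma}\label{second}
Let $R\in\{n^4,T\}$ and $j\le2J$. For large $r$,
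$$\sum\omega(\yy)^2\le(2AR^2\rho^n)^j,$$
where the sum is over the independent $j$-tuples in $S$ with $|y_2|,\dots,|y_j|\le R\rho$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{second}]
Fix $y_1,\dots,y_i$, where $0\le i<j$. Let $E$ be their span, let $\Delta=\det(\Ga\cap E)$, and let $\pi$ be the orthogonal projection onto $E^\perp$. If $y$ is the next vector, then $\pi y$ is a positive multiple of a primitive $z\in\pi\Ga$. Adjoining $y$ multiplies $\omega$ by $\rho/|z|$. So it suffices to prove $\sum_y(\rho/|z|)^2\le2AR^2\rho^n$. The terms with $|z|\ge\rho/R$ contribute at most $AR^2\rho^n$.

Fix a value of $z$ that occurs, with $|z|<\rho/R$. For $i\ge1$, the corresponding vectors $y$ lie in the convex set
$$\bigl(R\rho\BB^n\cap(E+\R z)\bigr)+[-y_1,y_1].$$
Its lattice points span $E+\R z$, and its volume is at most $4T\rho(2R\rho)^i$. By Blichfeldt's inequality, a $d$-dimensional convex body with $d+1$ affinely independent lattice points contains at most $(d+1)!\,\vol/\det$ lattice points. Hence the number of these $y$ is at most
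$$(i+2)!\,4T(2R)^i\rho^{i+1}/(\Delta|z|).$$
For $i=0$ this bound is trivial.

The lattice $\pi\Ga$ has determinant $1/\Delta$ and covering radius $O(1)$. Its nonzero vectors satisfy $1/|z|=O(\Delta)=O(\rho^i)$. Treating vectors of bounded length separately, and comparing the rest of the sum with an integral, we get
$$\frac1\Delta\sum_{0<|z|<\rho/R}|z|^{-3}\le O(\rho^{3i})+(1+o(1))\int_{z\in E^\perp,\,|z|<\rho/R}\frac{dz}{|z|^3}\le(\rho/R)^{n-i-3}.$$
Here we used that $n$ is large and $i<2J<n/10$. The remaining terms therefore contribute at most $(i+2)!\,4T(2R)^iR^{-(n-i-3)}\rho^n\le\rho^n$.
\end{proof}

Call an independent tuple in $S$ \emph{$L$-regular} if $\omega(\yy)\le L$. Lemma \ref{second} with $R=T$ gives
\begin{equation}\label{tail}
\rho^{-nj}\sum_{\omega(\yy)>L}\omega(\yy)=O(1/L)\qquad(j\le2J).
\end{equation}
Let $\iota$ be the index of $\Z y_1+\dots+\Z y_j$ in $\Ga\cap\operatorname{span}\yy$. Let $\nu$ be the volume of the parallelotope spanned by $\yy/\rho$. Then $\omega(\yy)=\iota/\nu$. Thus $L$-regular tuples satisfy
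\begin{equation}\label{regular}
\iota\le LT^j,\qquad\nu\ge1/L.
\end{equation}

\begin{proof}[Proof of Claim \ref{cox}]
Let $Q$ run through the factorials, and put $\tau(t)=\max\{0,1-|t|\}$. For $y\in S$, define a function of $(\xi,u)$ by
$$f_Q(y)=\rho^{-n}\cdot Q\,\tau(Q\,\xi y/\rho)\cdot Q\,\one[Q\mid uy].$$
Let $W_Q$ and $W_Q'$ be the sums of $f_Q(y)$ over the short and the long vectors, respectively. For fixed $Q$, these functions are bounded and Lipschitz in $\xi$, uniformly in $r$, and they depend on $u$ only modulo $Q$. By the Arzel\`a--Ascoli theorem, along a subsequence they converge pointwise for every $Q$. Denote the limits by $\overline W_Q$ and $\overline W{}'_Q$.

For an independent $j$-tuple $\yy$ in $S$, with $j\le2J$, we compare
\begin{equation}\label{two}
\E\,\chi(X/r,X)\one[X\perp\yy]\qquad\text{and}\qquad\E\,\chi(\xi,u)\prod_{i=1}^jf_{Q_i}(y_i).
\end{equation}
Let $\mathcal I(\yy)$ be the average of $\int_{\yy^\perp}\chi(t,v)\varphi(t)\,dt$ over $v\in\La\cap\yy^\perp$ modulo $Q_0$. As in \eqref{riemann}, the first quantity is $\rho^{-nj}\omega(\yy)(\mathcal I(\yy)+o(1))$.

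To evaluate the second, note that $u\mapsto(uy_1,\dots,uy_j)$ maps $\widehat\La$ onto a subgroup of index $\iota$ in $\widehat\Z^j$. Its kernel is the closure of $\La\cap\yy^\perp$. So the event that $Q_i\mid uy_i$ for all $i$ has probability at most $\iota/\prod Q_i$. If $\iota Q_0$ divides every $Q_i$, then equality holds, and on this event $u$ is uniform modulo $Q_0$ on the image of $\La\cap\yy^\perp$. Also, the vector $(\xi y_i/\rho)_i$ has density at most $1/\nu$, and the functions $\prod Q_i\tau(Q_it_i)$ form an approximate identity. Hence the second quantity in \eqref{two} is always at most $\rho^{-nj}\omega(\yy)$. By \eqref{regular}, for $L$-regular tuples it equals $\rho^{-nj}\omega(\yy)(\mathcal I(\yy)+\delta)$, where $\delta\to0$ as $\min Q_i\to\infty$, uniformly in $r$ and $\yy$.

Now sum over tuples of $a$ short and $b$ long vectors, where $a+b=j$. The tuples that are not $L$-regular are controlled by \eqref{tail}, and $L$ is arbitrary. There are $o(\rho^{nj})$ linearly dependent tuples, and for fixed $Q_i$ they contribute $o(1)$ to the second sum. Consequently, as $\min Q_i\to\infty$,
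$$\limsup_r\Bigl|\E\,\chi(X/r,X)N_{a,b}(X)-\E\,\chi\prod_{i\le a}\overline W_{Q_i}\prod_{i>a}\overline W{}'_{Q_i}\Bigr|\longrightarrow0.$$
The first term does not depend on the $Q_i$, and the second does not depend on $r$. So they converge to a common limit. Take $\chi=1$ and expand $(\overline W_Q-\overline W_{Q'})^{2J}$. The expectations of all monomials have the same limit, so $\overline W_Q$ is a Cauchy sequence in $L^{2J}$. The same holds for $\overline W{}'_Q$. Their limits are the required $W$ and $W'$.
\end{proof}

For Claim \ref{bad} we need a discrete form of the sharp Young inequality. We pass from the discrete to the continuous setting by compression, in the manner of Green and Tao \cite{GT}.

\begin{lemma}\label{young}
If each of $Y_1,Y_2,Y_3\subset\Z^n$ has diameter $O(\rho)$ and at most $A\rho^n$ elements, then $y_1+y_2+y_3=0$ has at most $\bigl((3/4)^{n/2}A^2+o(1)\bigr)\rho^{2n}$ solutions with $y_i\in Y_i$.
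\end{lemma}

\begin{proof}[Proof of Lemma \ref{young}]
Among triples of subsets of $\Z$ of given odd sizes, intervals centred at $0$ maximize the number of solutions \cite[Chapter X]{HLP}. For each coordinate direction in turn, add one point to every nonempty fibre of even size, and then replace the fibres by centred intervals of the same sizes. This adds $O(\rho^{n-1})$ points and does not decrease the number of solutions.

At the end, each $Y_i$ is a union of boxes centred at $0$, of diameter $O(\rho)$. Hence the sets $Y_1+[-\frac12,\frac12]^n$, $Y_2+[-\frac12,\frac12]^n$ and $Y_3+[-1,1]^n$ have volume at most $A\rho^n+O(\rho^{n-1})$. Let $F_1,F_2,F_3$ be their indicators. The number of solutions is at most
$$\iint F_1(s)F_2(t)F_3(-s-t)\,ds\,dt\le(3/4)^{n/2}\prod_{i=1}^3\|F_i\|_{3/2},$$
by Beckner's inequality \cite{Be}.
\end{proof}

\begin{proof}[Proof of Claim \ref{bad}]
By \eqref{riemann} and \eqref{tail}, it is enough to treat $L$-regular tuples, with a bound independent of $L$. By \eqref{regular} and Cramer's rule, the coefficients expressing $y_0$ in terms of $y_1,\dots,y_j$ belong to a finite set of rationals that does not depend on $r$. Write this relation as
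$$\sum_{y_i\text{ short}}b_iy_i=\begin{cases}0&\text{if $y_1$ is short},\\ q\,y_1&\text{if $y_1$ is long},\end{cases}$$
where $(b_i)$ is a primitive integer vector and $b_0>0$. Since $y_1$ is primitive, $q$ is an integer. No two elements of $S$ are parallel. So at least three coefficients of the relation are nonzero, including at least two of the $b_i$.

Let $H$ be the largest absolute value of a numerator or denominator of a ratio of two nonzero $b_i$, written in lowest terms. Each ratio $b_i/b_0$ has at most $3H^2$ possible values. Moreover, $|b_i|\le H^j$ and $|q|\le jH^j$. Hence at most $(3H)^{3j}$ relations correspond to a given $H$.

We bound the number of solutions of one relation in two ways. First, fix all vectors except three with nonzero coefficients. Lemma \ref{young} gives at most $\bigl((3/4)^{n/2}A^j+o(1)\bigr)\rho^{nj}$ solutions in all. Second, fix all vectors except two short ones whose coefficients attain $H$. One of the two is then confined to a coset of $H\Ga$, and it determines the other. For large $r$, this gives at most $A^{j-1}(n^4/H)^n\rho^{nj}$ solutions.

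Use the first bound for $H\le n^8$, and the second for $H>n^8$, where $(n^4/H)^n\le H^{-n/2}$. Summing over $H$, we find at most $n^{cj}(3/4)^{n/2}\rho^{nj}$ bad $L$-regular $j$-tuples when $r$ is large. Now apply \eqref{riemann}, the Cauchy--Schwarz inequality, and Lemma \ref{second} with $R=n^4$. Summing over $j\le J$, we obtain
$$\limsup\E N_{\rm bad}(X)\le n^{cJ}(3/4)^{n/4}\le e^{402c\kappa n}(3/4)^{n/4}.$$
Here $c$ does not depend on $\kappa$, so the right side is at most $e^{-n/20}$ for small $\kappa$.
\end{proof}

This completes the proofs of the Proposition and of Theorem \ref{example}.

\section{Epilogue}

Consider all symmetric convex bodies in $\R^n$ with $\la_n\le1/2$. By Theorem \ref{lower} and Remark 1, the infimum of $g/M$ lies between two positive absolute constants. For the supremum, Theorems \ref{upper} and \ref{example} give
$$\frac{c\,n^2}{(\log n)^{3/2}}\le\sup_{\CC}\frac{g(\CC)}{M(\CC)}\le c'n^3\log n.$$
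We have not determined the exponent. The same factor $n^{1+o(1)}$ separates our two bounds for the ball.

The two sides of this gap have different sources. The rounding in Lemma \ref{round} pays for the roughly $n^2$ parameters of a lattice, whereas the sieve in Section 4 uses only independent tuples, and so has fewer than $n$ terms. A similar contrast occurs in the Minkowski--Hlawka problem. Schmidt's method \cite{Sch} finds a lattice of determinant $1$ whose nonzero points avoid an arbitrary set of volume $cn$. For a ball centred at the origin, Klartag \cite{Kl1} reaches volume $cn^2$. This analogy suggests that the correct exponent above is $3$, but we have no proof.

\begin{thebibliography}{99}

\bibitem{A} N. Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. 8 (1999), 7--29.

\bibitem{BCV} M. Balko, J. Cibulka and P. Valtr, \emph{Covering lattice points by subspaces and counting point-hyperplane incidences}, Discrete Comput. Geom. 61 (2019), 325--354.

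\bibitem{B1} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993), 625--635.

\bibitem{B2} W. Banaszczyk, \emph{Inequalities for convex bodies and polar reciprocal lattices in $\R^n$ II: Application of $K$-convexity}, Discrete Comput. Geom. 16 (1996), 305--311.

\bibitem{BHPT} I. B\'ar\'any, G. Harcos, J. Pach and G. Tardos, \emph{Covering lattice points by subspaces}, Period. Math. Hungar. 43 (2001), 93--103.

\bibitem{Be} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. 102 (1975), 159--182.

\bibitem{BL} K. Bezdek and A. E. Litvak, \emph{Covering convex bodies by cylinders and lattice points by flats}, arXiv:0903.4842.

\bibitem{GT} B. Green and T. Tao, \emph{Compressions, convex geometry and the Freiman--Bilu theorem}, Q. J. Math. 57 (2006), 495--504.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

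\bibitem{KL} R. Kannan and L. Lov\'asz, \emph{Covering minima and lattice-point-free convex bodies}, Ann. of Math. 128 (1988), 577--602.

\bibitem{Kl1} B. Klartag, \emph{Lattice packing of spheres in high dimensions using a stochastically evolving ellipsoid}, arXiv:2504.05042.

\bibitem{Kl2} B. Klartag, \emph{Poisson approximation of random lattices}, arXiv:2605.10479.

\bibitem{KK} B. Klartag and A. Koldobsky, \emph{An example related to the slicing inequality for general measures}, J. Funct. Anal. 274 (2018), 2089--2112.

\bibitem{KS} S. Konyagin and B. Sudakov, \emph{An extremal problem for integer sparse recovery}, arXiv:1904.08661.

\bibitem{MH} J. Milnor and D. Husemoller, \emph{Symmetric Bilinear Forms}, Springer, 1973.

\bibitem{R} O. Regev, \emph{A note on Koldobsky's lattice slicing inequality}, arXiv:1608.04945.

\bibitem{Sch} W. M. Schmidt, \emph{The measure of the set of admissible lattices}, Proc. Amer. Math. Soc. 9 (1958), 390--403.

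\bibitem{ST} B. Sudakov and I. Tomon, \emph{Evasive sets, covering by subspaces, and point-hyperplane incidences}, Discrete Comput. Geom. 72 (2024).

\end{thebibliography}

\end{document}
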